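\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\KK}{\mathbb K}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Op}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\Pol}[2]{\mathcal P^{#1}_{#2}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Perf}{\mathrm{Perf}}
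\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cyc}{B^{\mathrm{cyc}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dtr}{dtr}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Homotopy colimits and the topological Dennis trace]{Homotopy colimits and the topological Dennis trace in cut-and-paste $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bohmann, Gerhardt, Malkiewich, Merling and Zakharevich proved that cut-and-paste $K$-theory commutes with homotopy orbits, and that for polytopes a trace to group homology inverts the assembly map rationally. They left open the construction of a trace to topological Hochschild homology.

We extend their theorem to all homotopy colimits, and to descent along an arbitrary functor. We then construct a topological Dennis trace for every category with covering families, and analyze it by descent. It is an equivalence for polytopes, in every geometry and for every group of isometries, so it inverts assembly integrally. It is split injective for varieties, and for every assembler that satisfies a separation condition. The condition cannot be dropped: there is an assembler with nonzero $K$-theory and zero $\THH$.

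We also identify the scissors congruence $K$-theory of the Euclidean plane with the algebraic $K$-theory of an explicit ring.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a Euclidean, spherical or hyperbolic space, and let $G$ be a group of isometries of $X$. Two polytopes are scissors congruent if one can be dissected into finitely many pieces that elements of $G$ rearrange into the other. Zakharevich \cite{Zak} built a spectrum $K(\Pol XG)$ whose zeroth homotopy group is the classical scissors congruence group. Her construction applies to any \emph{assembler}, for instance to varieties over a field. It was extended to \emph{categories with covering families} by Bohmann, Gerhardt, Malkiewich, Merling and Zakharevich \cite{BGMMZ}.

The main theorem of \cite{BGMMZ} says that when a group $G$ acts on a category with covering families $\C$, the assembly map $K(\C)_{hG}\to K(\C_{hG})$ is an equivalence. In particular $K(\Pol XG)\simeq K(\Pol X1)_{hG}$. The same paper constructs a trace to group homology, which for polytopes is a rational inverse to assembly by work of Malkiewich \cite{Mal}.

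These results have two limitations. They need a presentation by a group action, and varieties do not come with one. Also, the target of the trace is a product of Eilenberg--MacLane spectra, so it cannot see the kernel of the Hurewicz map. For rings, one does better by mapping to topological Hochschild homology, and the lack of such a map is the motivating problem of \cite{BGMMZ}. Agarwal and Bilas \cite{AB} recently constructed a Dennis trace to the ordinary Hochschild homology of an assembler. It refines the trace of \cite{BGMMZ}, but it too factors through the Hurewicz map.

In this paper we remove both limitations. We first replace the group by a category, and the action by an arbitrary functor.

\begin{thm}[Commutation with homotopy colimits]\label{main}
Let $I$ be a small category.
\begin{enumerate}
\item For every category with covering families $\C$ and every functor $\pi\colon\C\to I$, the comma categories $\pi/i$ give an equivalence
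\[ \hocolim_{i\in I}K(\pi/i)\xrightarrow{\ \sim\ }K(\C). \]
\item For every $I$-diagram $F$ of categories with covering families, with Grothendieck construction $I\int F$, there is a natural equivalence
\[ \hocolim_{i\in I}K(F(i))\simeq K(I\textstyle\int F). \]
\end{enumerate}
\end{thm}

The theorem of \cite{BGMMZ} is part (2) for $I=G$. Like that theorem, ours is a relative of Thomason's results on homotopy colimits \cite{Tho79,Tho82}; see \cite{Nik} for the operadic setting. The case we use most is $\pi=\id_\C$, which recovers $K(\C)$ from the slices $\C/A$. For assemblers (Definition~\ref{assembler}) the slices play the part of $\Pol X1$, and we obtain a rationally complete trace with no group in sight.

\begin{cor}[Trace to homology]\label{intro_homology}
For every assembler $\C$ there is a natural trace
\[ \tr\colon K_n(\C)\longrightarrow H_n\bigl(\C;K_0(\C/-)\bigr). \]
Its target is the integral homology of the spectrum $K(\C)$, and it is the Hurewicz map. In particular, it is a rational isomorphism.
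\end{cor}

To get integral information, we associate to each category with covering families $\C$ the universal stable $\infty$-category $\Perf(\C)$ in which covers become direct sum decompositions. We set $\THH(\C)=\THH(\Perf(\C))$, and define a topological Dennis trace
\[ \dtr\colon K(\C)\longrightarrow \TC(\C)\longrightarrow\THH(\C). \]
Roughly, an assembler is \emph{separated} if the source of any two parallel morphisms can be cut into pieces on which they agree everywhere or nowhere. It is \emph{principal} if on the pieces of the second kind they can be made to have disjoint images. See Definition~\ref{separated}.

\begin{thm}[Topological Dennis trace]\label{intro_thh}
Let $\C$ be an assembler.
\begin{enumerate}
\item If $\C$ is separated, then $\dtr\colon K(\C)\to\THH(\C)$ is the inclusion of a wedge summand.
\item If $\C$ is principal, then $\dtr$ is an equivalence.
\item There is an assembler $\C$ such that $\THH(\C)\simeq 0$ and $K_0(\C)$ surjects onto $\Z$.
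\end{enumerate}
\end{thm}

\begin{cor}\label{intro_polytopes}
For every geometry $X$ and every group of isometries $G$, all four maps in the square
\[
\begin{tikzcd}
K(\Pol X1)_{hG}\ar[r]\ar[d,"\dtr"'] & K(\Pol XG)\ar[d,"\dtr"]\\
\THH(\Pol X1)_{hG}\ar[r] & \THH(\Pol XG)
\end{tikzcd}
\]
are equivalences. For every field $k$, the trace $K(\Var_k)\to\THH(\Var_k)$ is split injective.
\end{cor}

So the trace detects every higher scissors congruence class and every class in the $K$-theory of varieties, torsion included. Since $\Perf(\C)$ is universal, part (3) of the theorem shows that no other way of turning covers into direct sums can make the Dennis or cyclotomic trace injective for all assemblers.

\begin{rmk}
For a group, viewed as an assembler with one object, Theorem~\ref{intro_thh}(1) is the familiar splitting of $\Sigma^\infty_+BG$ off $\Sigma^\infty_+LBG$. The closest other precedents concern ample groupoids. Li \cite{Li} identified the homology of the $K$-theory spectrum of an ample groupoid with its groupoid homology, a counterpart of Corollary~\ref{intro_homology}. Arnone, Corti\~nas and Mukherjee \cite{ACM} showed that groupoid homology is a summand of the Hochschild homology of the Steinberg algebra for Hausdorff groupoids, and is all of it for principal groupoids. Our two conditions are modeled on theirs, and the decomposition behind both results goes back to Burghelea \cite{Bur}.
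\end{rmk}

Finally, \cite{BGMMZ} compares its assembly map with the Farrell--Jones assembly map, and warns that they use different notions of homotopy orbits. The functor $\Perf$ takes the one notion to the other. For a ring spectrum $R$, let $\KK(\C;R)$ be the nonconnective algebraic $K$-theory of $\Perf(\C)\otimes\Perf(R)$.

\begin{thm}[Coefficients]\label{intro_coeff}
Let $G$ be a group of isometries of $X$ that satisfies the Farrell--Jones conjecture with coefficients in stable $\infty$-categories. This holds if $G$ is virtually solvable, or consists of matrices with algebraic entries. Then for every ring spectrum $R$,
\[ K(\Pol XG)\wedge\KK(R)\simeq\KK(\Pol X1;R)_{hG}\xrightarrow{\ \sim\ }\KK(\Pol XG;R). \]
\end{thm}

The point is that neither finite subgroups nor Nil-terms contribute, although $G$ may have torsion and $R$ need not be regular. As a consequence, the higher scissors congruence groups of the Euclidean plane are the $K$-groups of a ring (Corollary~\ref{ring}). We do not prove Theorem~\ref{intro_coeff} here without the hypothesis on $G$. The three preceding results, and Theorem~\ref{main}, are unconditional.

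\subsection{Conventions and notations}
Ordinary categories are small. We write $B\D$ for the classifying space of $\D$, and $\map$ for mapping spectra. Small stable $\infty$-categories are idempotent complete, and their colimits, quotients and tensor products are formed accordingly. We take from \cite{BGT} the basic properties of nonconnective $K$-theory $\KK$, of $\THH$, and of the traces $\KK\to\TC\to\THH$.

\section{Commutation of $K$-theory with homotopy colimits}

In this section we recall the definition of cut-and-paste $K$-theory and prove Theorem~\ref{main}.

\begin{df}[\cite{BGMMZ}]
A \emph{category with covering families} is a category $\C$ with a collection of finite indexed families $\{A_j\to A\}_{j\in J}$, called \emph{covers}. The collection contains the identity singletons and is closed under composition and reindexing. Morphisms are functors that preserve covers.

The \emph{category of covers} $\W(\C)$ has as objects the finite tuples $\{A_j\}_{j\in J}$. A morphism $\{A_j\}_{j\in J}\to\{B_l\}_{l\in L}$ is a function $f\colon J\to L$ together with a cover $\{A_j\to B_l\}_{j\in f^{-1}(l)}$ for each $l$. The spectrum $K(\C)$ is associated to the special $\Gamma$-space $S_+\mapsto B\W(\coprod_S\C)$. It is the group completion of $B\W(\C)$ under concatenation.
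\end{df}

\begin{rmk}
In \cite{BGMMZ} there is also a basepoint object, which is not allowed to appear in tuples. We omit it. Nothing is lost, since it can be kept as an ordinary object with an empty cover. Deleting it from tuples is then an endofunctor of $\W(\C)$ with a natural transformation to the identity, so the $K$-theory is unchanged.
\end{rmk}

\begin{df}
Let $E$ be a presheaf of sets on $\C$, and let $\C/E$ be its category of elements. A family in $\C/E$ is a cover if its image in $\C$ is a cover. The presheaf $\C(-,A)$ gives the slice $\C/A$. For a functor $\pi\colon\C\to I$, the presheaf $I(\pi(-),i)$ gives $\pi/i$.
\end{df}

\begin{prop}\label{descent}
Let $i\mapsto E_i$ be an $I$-diagram of presheaves of sets on $\C$, such that $\hocolim_iE_i(A)$ is contractible for every $A$. Then $\hocolim_iK(\C/E_i)\to K(\C)$ is an equivalence.
\end{prop}

\begin{proof}
Call a morphism of $\W(\C)$ a \emph{reindexing} if its function is a bijection and its components are identities. Let $\W_n(\C)$ be the groupoid of chains $W_0\to\dots\to W_n$ in $\W(\C)$, whose morphisms are commuting ladders of reindexings. Let $K^{(n)}(\C)$ be the spectrum of the $\Gamma$-space $S_+\mapsto B\W_n(\coprod_S\C)$. Waldhausen's swallowing lemma \cite[Lemma 1.6.5]{Wal}, applied for each $S$, gives a natural equivalence
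\[ K(\C)\xrightarrow{\ \sim\ }\bigl|[n]\mapsto K^{(n)}(\C)\bigr|. \]
Realization commutes with homotopy colimits, so it suffices to prove the proposition for each $K^{(n)}$.

Let $\T_n(A)\subseteq\W_n(\C)$ be the groupoid of chains in which $W_n$ is the single object $A$, indexed by a fixed one-point set. An arbitrary chain splits into such chains, one for each entry of $W_n$. Thus $\W_n(\C)$ is equivalent to the free symmetric monoidal groupoid on $\coprod_A\T_n(A)$. By the Barratt--Priddy--Quillen--Segal theorem \cite{Seg}, the map
\[ \bigvee_{A\in\C}\Sigma^\infty_+B\T_n(A)\longrightarrow K^{(n)}(\C), \]
which is natural in $\C$, is an equivalence.

A chain ending at $A$ lifts uniquely to $\C/E_i$ once an element of $E_i(A)$ is chosen. Therefore
\[ K^{(n)}(\C/E_i)\simeq\bigvee_{A\in\C}\Sigma^\infty_+B\T_n(A)\wedge E_i(A)_+, \]
naturally in $i$ and compatibly with the projection to $K^{(n)}(\C)$. Now take the homotopy colimit over $i$.
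\end{proof}

\begin{df}
Let $F$ be an $I$-diagram of categories with covering families. The objects of $I\int F$ are pairs $(i,A)$ with $A\in F(i)$. A morphism $(j,B)\to(i,A)$ is a pair $(u\colon j\to i,\ f\colon u_*B\to A)$. A family $\{(u_l,f_l)\}$ is a cover if $\{f_l\}$ is a cover in $F(i)$. When $I$ is a group $G$ acting on $\C$, this is the homotopy orbit category $\C_{hG}$.
\end{df}

\begin{proof}[Proof of Theorem~\ref{main}]
The space $\hocolim_iI(\pi A,i)$ is the classifying space of $\pi A/I$, which has an initial object. So part (1) follows from Proposition~\ref{descent}.

For part (2) we argue as in \cite{Tho79}. Let $\pi\colon I\int F\to I$ be the projection. Define
\[ r\colon\pi/i\to F(i),\quad (j,B,u\colon j\to i)\mapsto u_*B,
\qquad s\colon F(i)\to\pi/i,\quad A\mapsto(i,A,\id). \]
Both functors preserve covers, $r$ is natural in $i$, and $rs=\id$. The morphisms $(u,\id)$ form a natural transformation $\id\to sr$. They are singleton covers, so they induce a natural transformation on categories of covers. Hence $K(r)$ is an equivalence, and
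\[ \hocolim_iK(F(i))\xleftarrow{\ \sim\ }\hocolim_iK(\pi/i)\xrightarrow{\ \sim\ }K(I\textstyle\int F).\qedhere \]
\end{proof}

When $I=G$, the section $s$ is equivariant up to the isomorphisms $A\cong gA$ in $\C_{hG}$. The equivalence above is then the map induced by the inclusion $\C\to\C_{hG}$ and these isomorphisms, which is the assembly map.

\begin{ex}
If $\pi\colon\C\to G$ is any functor to a group, then $K(\C)\simeq K(\pi/{*})_{hG}$. This applies when $G$ does not act on the objects, for instance to the full subcategory of $\Pol XG$ on the polytopes inside a fixed region.
\end{ex}

\section{A trace map to the homology of a category}

In this section we compute the $K$-theory of the slices of an assembler, and deduce Corollary~\ref{intro_homology}. Two morphisms $u,v$ with the same target are \emph{disjoint} if there are no $h,k$ with $uh=vk$. A \emph{refinement} of a cover is its composite with a cover of each of its members.

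\begin{df}\label{assembler}
In this paper, an \emph{assembler} is a category with covering families such that:
\begin{itemize}
\item[(M)] every morphism is monic;
\item[(D)] every cover is nonempty, and its members are pairwise disjoint;
\item[(R)] any two covers of an object have a common refinement;
\item[(C)] every morphism is a member of some cover.
\end{itemize}
\end{df}

\begin{rmk}
Every assembler in the sense of \cite{Zak}, and every weak assembler in the sense of \cite{Lem,AB}, reduces to one of ours with the same $K$-theory. Discard the objects that have an empty cover, and the morphisms that belong to no cover. Those morphisms never occur in $\W(\C)$. By (R), every member of a cover of a discarded object is itself discarded. So deleting these objects from tuples is an endofunctor of $\W(\C)$, and it has a natural transformation to the identity. For polytopes and varieties, only the empty object is discarded.
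\end{rmk}

Axioms (C) and (R) imply that covers are \emph{stable}: given $f\colon B\to A$ and a cover $\Pi$ of $A$, there is a cover $\{d\}$ of $B$ such that each $fd$ factors through a member of $\Pi$.

Each slice $\C/A$ is an assembler, and by (M) it is a preorder. A cover $\Pi$ of $A$ is a discrete full subcategory of $\C/A$. Let $\C_\Pi\subseteq\C/A$ be the full subcategory of objects that have a cover by elements of $\Pi$, equipped with all the covers that lie in it. By (R) and (C), the slice $\C/A$ is the filtered union of the $\C_\Pi$.

\begin{lem}\label{atoms}
For $b\in\C_\Pi$, the only cover of $b$ by elements of $\Pi$ is $\Pi(b)=\{p\in\Pi: p\le b\}$. If $\{b_j\to b\}$ is a cover in $\C_\Pi$, then $\Pi(b)=\coprod_j\Pi(b_j)$. The inclusion $\Pi\subseteq\C_\Pi$ induces an equivalence $\bigvee_\Pi\Sph\simeq K(\Pi)\simeq K(\C_\Pi)$.
\end{lem}

\begin{proof}
Let $\{p_l\to b\}$ be a cover with $p_l\in\Pi$. The $p_l$ are distinct by (D). Suppose $p\in\Pi$ and $p\le b$. By stability some object lies below both $p$ and one of the $p_l$, so $p=p_l$ by (D). This proves the first claim. The second follows by composing covers.

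Replacing each $b$ by the tuple $\Pi(b)$ therefore defines a functor $\W(\C_\Pi)\to\W(\Pi)$. Both of its composites with the inclusion map naturally to the identity. Finally, $\W(\Pi)$ is the groupoid of finite sets over $\Pi$, whose spectrum is $\bigvee_\Pi\Sph$.
\end{proof}

\begin{df}
Let $\C$ be a category with covering families and $\pi\colon\C\to I$ a functor. A \emph{measure} is a natural transformation $K_0(\pi/-)\to M$ of $I$-diagrams of abelian groups. Its \emph{trace} is the composite
\[ K(\C)\simeq\hocolim_iK(\pi/i)\longrightarrow\hocolim_iHK_0(\pi/i)\longrightarrow\hocolim_iHM(i). \]
On homotopy groups it is a map $\tr\colon K_n(\C)\to H_n(I;M)$.
\end{df}

For the projection $\C_{hG}\to G$, this is the abstract trace of \cite[Section 7]{BGMMZ}.

\begin{proof}[Proof of Corollary~\ref{intro_homology}]
Take $\pi$ and the measure to be identities. By Lemma~\ref{atoms}, $K(\C/A)$ is a filtered colimit of finite wedges of copies of $\Sph$. So the natural map $H\Z\wedge K(\C/A)\to HK_0(\C/A)$ is an equivalence. Taking homotopy colimits over $A$ identifies the trace with $K(\C)\to H\Z\wedge K(\C)$.
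\end{proof}

\section{A trace map to topological Hochschild homology}

In this section we construct the topological Dennis trace and prove the first two parts of Theorem~\ref{intro_thh}.

\begin{df}
Let $\C$ be a category with covering families. A functor $F$ from $\C$ to a stable $\infty$-category is \emph{additive} if $\bigoplus_jF(A_j)\to F(A)$ is an equivalence for every cover. The definition for contravariant functors is dual. Let $\Sh(\C)$ be the $\infty$-category of additive presheaves of spectra. It is closed under limits and colimits of presheaves, so its inclusion has a left adjoint $L$. The objects $[A]=L\Sigma^\infty_+\C(-,A)$ are compact generators. We define $\Perf(\C)$ to be the subcategory of compact objects.
\end{df}

By construction, $A\mapsto[A]$ is the universal additive functor from $\C$ to a small stable $\infty$-category. In particular $\Perf$ preserves filtered unions. The category $\C_{hG}$ is the homotopy colimit of the $G$-action on $\C$, and a functor out of it is additive exactly when its restriction to $\C$ is. Hence
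\[ \Perf(\C_{hG})\simeq\Perf(\C)_{hG}. \]

The category $\W(\C)$ is a symmetric monoidal subcategory of the free completion of $\C$ under finite coproducts. So $\{A_j\}\mapsto\bigoplus_j[A_j]$ is a symmetric monoidal functor $\W(\C)\to\Perf(\C)$. It inverts every morphism, and on group completions it gives a natural map $K(\C)\to\KK(\Perf(\C))$.

\begin{df}
We write $\THH(\C)$ and $\TC(\C)$ for these invariants of $\Perf(\C)$. The \emph{topological Dennis trace} is the composite
\[ \dtr\colon K(\C)\longrightarrow\KK(\Perf(\C))\longrightarrow\TC(\C)\longrightarrow\THH(\C). \]
\end{df}

For a functor $N$ from $\C^{\mathrm{op}}\times\C$ to spectra, let
\[ \cyc(\C;N)=\Bigl|[n]\mapsto\bigvee_{B_0\to\dots\to B_n}N(B_n,B_0)\Bigr| \]
be the cyclic bar construction, which is the homotopy coend of $N$.

\begin{lem}\label{bar}
There is a natural equivalence $\cyc(\C;\map([-],[-]))\simeq\THH(\C)$.
\end{lem}

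\begin{proof}
Let $\E$ be the spectral category with the objects of $\C$ and with mapping spectra $\map([A],[B])$. Restriction of modules along $\Sph[\C]\to\E$ is the inclusion of $\Sh(\C)$ into all presheaves. It is fully faithful, so the derived multiplication $\E\wedge_{\Sph[\C]}\E\to\E$ is an equivalence. The Dennis--Waldhausen Morita argument and Morita invariance \cite[Sections 5--6]{BM} now give
\[ \THH(\Sph[\C];\E)\simeq\THH(\E;\E\wedge_{\Sph[\C]}\E)\simeq\THH(\E)\simeq\THH(\Perf(\C)).\qedhere \]
\end{proof}

For the rest of this section $\C$ is an assembler.

\begin{lem}\label{slices}
A covariant functor on $\C_\Pi$ is additive if and only if it is left Kan extended from $\Pi$. Consequently $\Perf(\C_\Pi)\simeq\bigoplus_\Pi\Perf(\Sph)$, and $\dtr\colon K(\C/A)\to\THH(\C/A)$ is an equivalence for every $A$.
\end{lem}

\begin{proof}
A functor $F$ is Kan extended when $\bigoplus_{p\in\Pi(b)}F(p)\simeq F(b)$ for all $b$. This is equivalent to additivity by Lemma~\ref{atoms}. So $\Pi\subseteq\C_\Pi$ induces equivalences on both $K$ and $\Perf$. The trace for $\Pi$ is a wedge of copies of the unit map $\Sph\to\THH(\Sph)$, which is an equivalence. Now pass to the filtered colimit over $\Pi$.
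\end{proof}

\begin{lem}\label{plus}
For a presheaf of spectra $F$ on $\C$, we have
\[ LF(B)\simeq\hocolim_{\Pi}\prod_{(D\to B)\in\Pi}F(D), \]
where $\Pi$ runs over the covers of $B$, directed by refinement.
\end{lem}

\begin{proof}
By stability, the sieves that contain a cover form a Grothendieck topology. By (M) and (D), the sieve generated by a cover is the disjoint union of the presheaves represented by its members. So the right-hand side is Grothendieck's plus construction $F^+(B)$; see \cite[Section 6.2.2]{HTT}. The refinements of a fixed cover are cofinal, so $F^+$ is additive. If $F$ is already additive, the unit $\eta\colon F\to F^+$ is an equivalence.

The homotopy presheaves of $F^+$ are given by the same formula applied to $M=\pi_*F$. On presheaves of abelian groups this operation is exact. It kills every presheaf whose sections all vanish on some cover, and the kernel and cokernel of $M\to M^+$ have this property. So $\eta^+$ is an equivalence too. Hence $(-)^+$ is the localization onto $\Sh(\C)$, by \cite[Proposition 5.2.7.4]{HTT}.
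\end{proof}

For a presheaf of sets $S$ on $\C/B$, write
\[ \Gamma(B;S)=\hocolim_\Pi\prod_{d\in\Pi}\Sigma^\infty_+S(d). \]
This is functorial in $S$, and for restriction along morphisms into $B$. Its homotopy groups are generated by classes $(d,s,\alpha)$, where $d$ is a member of a cover, $s\in S(d)$ and $\alpha\in\pi_*\Sph$. Such a class is zero on the other members of the cover, and under refinement it is the sum of its restrictions. An inclusion $S'\subseteq S$ induces an equivalence on $\Gamma$ if every section of $S$ restricts into $S'$ on some cover. By Lemma~\ref{plus}, $\map([B],[B'])\simeq\Gamma(B;\C(-,B'))$.

\begin{df}\label{separated}
Parallel morphisms $u,v\colon D\to A$ are \emph{apart} if there is no $h$ with $uh=vh$. An assembler is \emph{separated} if for all parallel $u,v$ there is a cover of $D$ such that, for each member $h$, the morphisms $uh$ and $vh$ are equal or apart. It is \emph{principal} if the cover can be chosen so that they are equal or disjoint.
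\end{df}

Principal assemblers are separated, since disjoint parallel morphisms are apart.

We now express the trace in terms of slices. Fix $A$, and let $b\colon B\to A$ and $b'\colon B'\to A$ be objects of $\C/A$. For $d\colon D\to B$, define two subsets of $S(d)=\C(D,B')$:
\[ S^=(d)=\{g: b'g=bd\},\qquad S^\#(d)=\{g: b'g\text{ and }bd\text{ are apart}\}. \]
They are disjoint subpresheaves of $S$. Applying $\Gamma(B;-)$ to $S$, $S^=$ and $S^\#$ gives functors $N_A$, $N_A^=$ and $N_A^\#$ of $(b,b')\in(\C/A)^{\mathrm{op}}\times\C/A$. Let $T(A)$, $T^=(A)$ and $T^\#(A)$ be their cyclic bar constructions over $\C/A$. By (M), composing $b$ and $b'$ with a morphism $A\to A'$ changes none of the three presheaves. So we have natural transformations
\[ T^=\longrightarrow T\longleftarrow T^\# \]
of functors from $\C$ to spectra.

\begin{prop}\label{local_trace}
For every assembler $\C$, the topological Dennis trace is equivalent to the map $\hocolim_AT^=(A)\to\hocolim_AT(A)$.
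\end{prop}

\begin{proof}
The set $S^=(d)$ is the set of morphisms $bd\to b'$ in $\C/A$. By Lemma~\ref{plus}, applied to $\C/A$ and to $\C$, the map $N^=_A\to N_A$ is the effect of $\Perf(\C/A)\to\Perf(\C)$ on mapping spectra. By Lemma~\ref{bar}, the map $\THH(\C/A)\to\THH(\C)$ therefore factors as
\[ \THH(\C/A)\simeq T^=(A)\longrightarrow T(A)\longrightarrow\THH(\C), \]
naturally in $A$. In simplicial degree $n$, the spectrum $T(A)$ is
\[ \bigvee_{B_0\to\dots\to B_n\text{ in }\C}\C(B_n,A)_+\wedge\map([B_n],[B_0]). \]
Since $\hocolim_A\C(B_n,A)$ is contractible, $\hocolim_AT(A)\to\THH(\C)$ is an equivalence. Naturality of the trace gives a commuting square
\[
\begin{tikzcd}
\hocolim_AK(\C/A)\ar[r]\ar[d,"\dtr"'] & K(\C)\ar[d,"\dtr"]\\
\hocolim_A\THH(\C/A)\ar[r] & \THH(\C).
\end{tikzcd}
\]
Its top map is an equivalence by Theorem~\ref{main}(1), and its left map is an equivalence by Lemma~\ref{slices}.
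\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro_thh}(1) and (2)]
Suppose $\C$ is separated. Every section of $S$ restricts into $S^=\amalg S^\#$ on some cover, so $N^=_A\vee N^\#_A\to N_A$ is an equivalence. Hence $T^=\vee T^\#\simeq T$. By Proposition~\ref{local_trace}, the trace is the inclusion of the first summand in
\[ \THH(\C)\simeq K(\C)\vee\hocolim_AT^\#(A). \]
This proves (1).

Now suppose $\C$ is principal. We show that $T^\#(A)\simeq0$ for each $A$. The functor $N^\#_A$ is additive in its covariant variable, because $N_A$ and $N^=_A$ are. By Lemma~\ref{slices}, its restriction to $\C_\Pi$ is left Kan extended from $\Pi$ in that variable. Its homotopy coend over $\C_\Pi$ is therefore its coend over $\Pi$, namely $\bigvee_{p\in\Pi}N^\#_A(p,p)$. Passing to the colimit over $\Pi$, we see that $\pi_*T^\#(A)$ is generated by the images of classes
\[ \xi=(d,g,\alpha)\in\pi_*N^\#_A(p,p). \]
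Here $p\colon P\to A$ is an object of the slice, $d\colon D\to P$ is a member of a cover, and $g\colon D\to P$ is apart from $d$. Since $\C$ is principal, after refining we may assume that $g$ and $d$ are disjoint.

Put $q=pg$, so that $g$ is a morphism $q\to p$ in $\C/A$. Then $\xi=g_*\xi'$, where
\[ \xi'=(d,\id_D,\alpha)\in\pi_*N^\#_A(p,q). \]
The $1$-simplices of the cyclic bar construction identify $g_*\xi'$ with $g^*\xi'\in\pi_*N^\#_A(q,q)$. To compute $g^*\xi'$, choose a cover $\{h\}$ of $D$ such that each $gh$ factors through a member of the given cover of $P$. That member is never $d$, because $g$ and $d$ are disjoint. So $g^*\xi'=0$, and $\xi$ maps to zero in $\pi_*T^\#(A)$.
\end{proof}

\begin{cor}
If $\C$ is principal, then $\THH(\C)$ is the spectrum $K(\C)$ with the trivial cyclotomic structure. After completion at any prime, $\TC(\C)\simeq K(\C)\wedge\TC(\Sph)$.
\end{cor}

\begin{proof}
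The trivial cyclotomic structure is left adjoint to $\TC$ \cite[Section IV.4]{NS}. The lift of $\dtr$ to $\TC(\C)$ thus makes $\dtr$ a map of cyclotomic spectra, and it is an equivalence. The second claim follows because $\TC/p$ preserves colimits of connective cyclotomic spectra \cite[Section 2]{CMM}.
\end{proof}

\section{Polytopes, varieties, and a counterexample}

In this section we verify the conditions of Definition~\ref{separated} in the main examples, and then show that the trace can vanish without them.

Let $Y$ be a locally compact, totally disconnected Hausdorff space. Let $\Op(Y)$ be the poset of its nonempty compact open subsets, with finite partitions as covers. It is an assembler, and is the filtered union of its slices. If a group $G$ acts on $Y$, then $\Op(Y)_{hG}$ is also an assembler. Its morphisms $U\to V$ are the elements $g$ with $gU\subseteq V$. By Theorem~\ref{main} and Lemma~\ref{slices}, its trace is equivalent to the assembly map
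\[ \THH(\Op(Y))_{hG}\longrightarrow\THH(\Op(Y)_{hG}). \]

\begin{prop}\label{actions}
This map is always split injective. It is an equivalence for $G$ and all of its subgroups if and only if $G$ acts freely on $Y$.
\end{prop}

\begin{proof}
Distinct parallel morphisms are apart, so $\Op(Y)_{hG}$ is separated. If the action is free and $g\ne g'$, every point has a compact open neighborhood $U$ with $gU\cap g'U=\varnothing$. By compactness $\Op(Y)_{hG}$ is then principal, and likewise for subgroups. Theorem~\ref{intro_thh} applies.

Conversely, suppose $g\neq1$ fixes $y$, and let $C=\langle g\rangle$. Define an additive functor $\Op(Y)_{hC}\to\Perf(\Z[C])$ by sending $U$ to $\Z[C]$ if $y\in U$, and to zero otherwise. It takes the image of $\dtr$ on $\pi_0$ into $\Z\cdot1\subseteq\Z[C]=\pi_0\THH(\Z[C])$. For $U$ containing $y$, it takes the trace of the endomorphism $[U]\to[U\cap g^{-1}U]\xrightarrow{g}[U]$ to $g$. So $\dtr$ is not surjective.
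\end{proof}

The polytopes in $X$, together with the empty set, form a Boolean ring when we disregard sets of measure zero. Let $\widehat X$ be its space of ultrafilters. Stone duality gives $\Pol X1\cong\Op(\widehat X)$, and hence $\Pol XG\cong\Op(\widehat X)_{hG}$. Although isometries can fix points of $X$, they do not fix points of $\widehat X$.

\begin{lem}\label{free}
The isometry group of $X$ acts freely on $\widehat X$.
\end{lem}

\begin{proof}
Realize $X$ in $\R^{n+1}$ as an affine hyperplane, a sphere, or a sheet of a hyperboloid, so that isometries are linear. Let $g$ fix an ultrafilter $\omega$. The members of $\omega$ are compact and include polytopes of arbitrarily small diameter, so they meet in a single point. Since $g$ fixes this point, it lies in a compact group, and preserves an inner product on the dual space $V$ of $\R^{n+1}$.

Call a nonzero $\ell\in V$ \emph{positive} if $\ell\ge0$ on some member of $\omega$. The hyperplane $\ell=0$ meets $X$ in a set of measure zero, so exactly one of $\pm\ell$ is positive. The positive elements form a $g$-invariant convex cone. The closure of such a cone is a half-space, so $g$ fixes its inward unit normal. The positive elements in the boundary hyperplane form a cone of the same kind. By induction on the dimension, $g$ acts trivially on $V$.
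\end{proof}

Recall from \cite{Zak} that $\Var_k$ consists of the nonempty reduced separated $k$-schemes of finite type and the locally closed immersions. Its covers are the finite families whose images partition the target.

\begin{proof}[Proof of Corollary~\ref{intro_polytopes}]
The statement for polytopes follows from Lemma~\ref{free}, Proposition~\ref{actions}, and the discussion before that proposition.

Let $u,v\colon D\to A$ be morphisms in $\Var_k$, and let $Z\subseteq D$ be their equalizer with its reduced structure. It is closed, and $u=v$ on $Z$. Any morphism from a reduced scheme that equalizes $u$ and $v$ factors through $Z$, so $u$ and $v$ are apart on $D\setminus Z$. Thus $\Var_k$ is separated, and Theorem~\ref{intro_thh}(1) applies.
\end{proof}

Our counterexample comes from a group of Houghton \cite{Hou}. Let $\Omega=R_1\amalg R_2\amalg R_3$ be a union of three copies of $\mathbb N$. Let $H$ be the group of permutations of $\Omega$ that, outside a finite set, act on each $R_i$ by a translation.

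\begin{df}
The objects of $\Ho_n$ are the nonempty finite unions of products $A_1\times\dots\times A_n\subseteq\Omega^n$, where each $A_i$ is finite or cofinite. The morphisms are the functions that are restrictions of elements of $H^n$. The covers are the finite families whose images partition the target. Fix $p\in\Omega$, and let $\Ho_\infty$ be the union of the $\Ho_n$ along $A\mapsto A\times\{p\}$.
\end{df}

These are assemblers. Indeed, morphisms are injective, and the objects of $\Ho_n$ together with the empty set form an $H^n$-invariant Boolean algebra. The four axioms pass to the union.

\begin{lem}\label{point}
The trace of the class of $\{p\}$ is zero in $\pi_0\THH(\Ho_1)$.
\end{lem}

\begin{proof}
Each endomorphism $f$ in $\Perf(\Ho_1)$ has a class $\langle f\rangle\in\pi_0\THH(\Ho_1)$. It is additive in $f$, and $\langle ff'\rangle=\langle f'f\rangle$. For $x\in\Omega$, let $e_x$ be the projection of $[\Omega]$ onto its summand $[\{x\}]$. All singletons are isomorphic, so $\tau=\langle e_x\rangle$ is independent of $x$. It is the trace of $\{p\}$. For $g\in H$, the class $\langle ge_x\rangle=\langle e_xge_x\rangle$ equals $\tau$ if $gx=x$, and is zero otherwise.

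Let $g\in H$ fix $R_1$ pointwise and shift the line $R_2\cup R_3\cong\Z$ by one step. Let $h\in H$ fix $R_3$ pointwise and shift the line $R_1\cup R_2$ by one step, so that $hR_1$ is $R_1$ together with one more point. Then $g'=hgh^{-1}$ agrees with $g$ outside a finite set $F$. Its fixed set is $hR_1$, while that of $g$ is $R_1$. Therefore
\[ 0=\langle g'\rangle-\langle g\rangle=\sum_{x\in F}\bigl(\langle g'e_x\rangle-\langle ge_x\rangle\bigr)=\tau.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro_thh}(3)]
Set $\mu(A)=|A|$ for finite $A\subseteq\Omega$, and $\mu(A)=-|\Omega\setminus A|$ for cofinite $A$. This function is finitely additive and $H$-invariant, and $\mu(\{p\})=1$. The product measures on the sets $\Omega^n$ are therefore compatible, and define a surjection $K_0(\Ho_\infty)\to\Z$.

The cartesian product $\Ho_n\times\Ho_1\to\Ho_{n+1}$ preserves covers in each variable. It induces a functor $\Perf(\Ho_n)\otimes\Perf(\Ho_1)\to\Perf(\Ho_{n+1})$, and so a pairing on $\THH$. The map $\THH(\Ho_n)\to\THH(\Ho_{n+1})$ is given by pairing with $\tau$, so it is null by Lemma~\ref{point}. Hence $\THH(\Ho_\infty)\simeq\hocolim_n\THH(\Ho_n)\simeq0$.
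\end{proof}

\section{Coefficients in a ring spectrum}

In this section we prove Theorem~\ref{intro_coeff}. For a small stable $\infty$-category $\B$ with an action of $G$, let $\Phi_G(\B)$ be the cofiber of $\KK(\B)_{hG}\to\KK(\B_{hG})$. The functor $\Phi_G$ preserves filtered colimits and takes localization sequences to cofiber sequences. It vanishes on induced categories $\bigoplus_G\D$.

We say that $G$ \emph{satisfies assembly} for a family of subgroups $\mathcal F$ if, for every $\B$, the map
\[ \hocolim_{G/V,\ V\in\mathcal F}\KK(\B_{hV})\longrightarrow\KK(\B_{hG}) \]
is an equivalence. The Farrell--Jones conjecture asserts this for the family of virtually cyclic subgroups. By the transitivity principle, if $G$ satisfies assembly for $\mathcal F$ and $\Phi_V(\B)\simeq0$ for all $V\in\mathcal F$, then $\Phi_G(\B)\simeq0$. We use three known results.

\begin{enumerate}
\item[(a)] The conjecture holds for virtually solvable groups, for subgroups of $GL_n(\Q)$, and for filtered colimits of such groups \cite[Theorem 1.7]{BKW}. By restriction of scalars, it holds for groups of matrices with algebraic entries.
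\item[(b)] Let a finitely generated group $G$ act on a compact absolute retract $Z$. Suppose there are continuous maps $f_n$ from $Z$ to $G$-simplicial complexes of bounded dimension with stabilizers in $\mathcal F$, such that $\sup_zd(f_n(gz),gf_n(z))\to0$ for each $g$. Then $G$ satisfies assembly for $\mathcal F$ \cite[Section 5]{BKW}.
\item[(c)] Let $\Z$ act on $\D$ with generator $\sigma$. Among the pairs $(M,f\colon M\to\sigma M)$, let $\Nil_\sigma(\D)$ be the thick subcategory generated by the pairs $(M,0)$. Let $N_\sigma(\D)$ be the cofiber of $\KK(\D)\to\KK(\Nil_\sigma(\D))$. There is a natural splitting $\Phi_\Z(\D)\simeq\Sigma N_\sigma(\D)\vee\Sigma N_{\sigma^{-1}}(\D)$ \cite[Theorem A]{KK}.
\end{enumerate}

Fix a ring spectrum $R$, and write $\B(Y)=\Perf(\Op(Y))\otimes\Perf(R)$. By Lemma~\ref{slices}, a finite partition of $Y$ into clopen sets decomposes $\B(Y)$ as a product.

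\begin{lem}\label{nil}
Let $F\rtimes\Z$ act freely on $Y$, where $F$ is finite, and let $\D=\B(Y)_{hF}$. Then $N_\sigma(\D)\simeq0$ for either generator $\sigma$ of $\Z$.
\end{lem}

\begin{proof}
By passing to filtered colimits, we may assume that $Y$ is a countable union of compact open sets. The group $\Z$ acts freely on $Y'=Y/F$. Each clopen $U\subseteq Y'$ determines a factor $\D_U$ of $\D$, and $\sigma\D_U=\D_{\sigma U}$.

We use Kakutani--Rokhlin towers. For each $n\geq 1$ there is a clopen $U_n\subseteq Y'$ such that
\[ U_n\cap\sigma^jU_n=\varnothing\ \text{ for }0<|j|\le n,\qquad\bigcup_{|j|\le n}\sigma^jU_n=Y'. \]
To construct it, partition $Y'$ into a sequence of compact open sets that satisfy the first condition. From each in turn, keep the points that are more than $n$ steps from all points already kept.

Let $p_n$ be the natural idempotent on $\D$ that projects to the factor complementary to $U_n$. Define an endofunctor of $\Nil_\sigma(\D)$ by $e_n(M,f)=(M,fp_n)$. We claim that $e_n$ acts by zero on $\pi_*N_\sigma(\D)$. For $0\le j\le2n$, let $Y_j$ be the set of points $y$ for which $j$ is the least nonnegative integer with $\sigma^{-j}y\in U_n$. These sets partition $Y'$, so $M=\bigoplus_jM_j$. We have $Y_j\subseteq\sigma Y_{j-1}$ for $j\ge1$. So $fp_n$ vanishes on $M_0$ and takes $M_j$ to $\sigma M_{j-1}$. Thus $e_n$ has a finite filtration by exact functors, with quotients $(M_j,0)$. The claim follows from additivity.

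It remains to show that each $x\in\pi_*N_\sigma(\D)$ satisfies $e_nx=x$ for large $n$. Let $\D_0\subseteq\prod_n\D$ consist of the sequences $(M^n)$ for which there is a $c$ such that every $M^n$ is supported on $\bigcup_{|j|\le c}\sigma^jU_n$. This subcategory is thick and $\sigma$-invariant, and it contains $\bigoplus_n\D$. The quotient $\D_0/\bigoplus_n\D$ is generated by the translates of the image of $\prod_n\D_{U_n}$. Distinct translates are orthogonal, because $\sigma^iU_n\cap\sigma^jU_n=\varnothing$ for $i\ne j$ and large $n$. So the quotient is induced from the trivial group.

By (c), the functor $N_\sigma$ shares the three formal properties of $\Phi_\Z$. Hence $N_\sigma(\D_0)\simeq\bigvee_nN_\sigma(\D)$, and there is a cofiber sequence
\[ \bigvee_nN_\sigma(\D)\longrightarrow N_\sigma\Bigl(\prod_n\D\Bigr)\longrightarrow N_\sigma\Bigl(\Bigl(\prod_n\D\Bigr)\big/\D_0\Bigr). \]
The idempotent $(p_n)$ defines an endofunctor $e$ of $\Nil_\sigma(\prod_n\D)$. Its complementary idempotent has image in $\D_0$, so $(p_n)$ becomes the identity in the quotient. If $\Delta$ denotes the diagonal, $\Delta x-e\Delta x$ therefore lifts to the wedge on the left. Its $n$th projection $x-e_nx$ is then zero for all but finitely many $n$.
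\end{proof}

\begin{prop}\label{free_assembly}
If $G$ acts freely on $Y$ and satisfies the Farrell--Jones conjecture, then $\Phi_G(\B(Y))\simeq0$.
\end{prop}

\begin{proof}
By transitivity we may assume that $G$ is virtually cyclic. If $G$ is finite, every invariant compact open set has a compact open fundamental domain. So $\B(Y)$ is a filtered colimit of induced categories, and $\Phi_G$ vanishes on it. If $G=F\rtimes\Z$ with $F$ finite, the finite case gives $\Phi_G(\B(Y))\simeq\Phi_\Z(\B(Y)_{hF})$. This vanishes by (c) and Lemma~\ref{nil}.

Otherwise $G$ maps onto the infinite dihedral group with finite kernel, and we use the reduction of Davis, Quinn and Reich \cite{DQR}. The group acts simplicially on the line $\R$, and it acts on $Z=[-\infty,\infty]$. Map $Z$ to the join $\R*\{\pm\infty\}$, in join coordinates, by
\[ f_n(z)=(1-t)\,z+t\,(\operatorname{sign}(z)\infty),\qquad t=\min\bigl(1,\max(0,|z|/n-1)\bigr). \]
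For fixed $g$, the values of $t$ at $z$ and $gz$ differ by $O(1/n)$, uniformly in $z$. After barycentric subdivision, every stabilizer in the join is finite or of the form $F\rtimes\Z$. So (b) and transitivity reduce us to the previous cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro_coeff}]
The map $K(\C)\to\KK(\Perf(\C))$ and the external product give a natural map $K(\C)\wedge\KK(R)\to\KK(\C;R)$. By Lemmas~\ref{atoms} and~\ref{slices} it is an equivalence for each $\C_\Pi$. By filtered colimits it is an equivalence for $\Op(\widehat X)\cong\Pol X1$. Taking homotopy orbits and applying Theorem~\ref{main} gives the first equivalence in the statement. The second follows from Lemma~\ref{free} and Proposition~\ref{free_assembly}, since $\B(\widehat X)_{hG}\simeq\Perf(\Pol XG)\otimes\Perf(R)$. The listed groups satisfy the hypothesis by (a).
\end{proof}

For an ordinary ring $R$, let $R[\Pol XG]$ be the crossed product of $G$ with the ring of $R$-linear combinations of indicator functions of polytopes, taken up to sets of measure zero. The idempotents $1_P$ are local units. By Lemma~\ref{plus}, the spectrum $\map([P],[Q])\wedge HR$ is discrete, with $\pi_0$ equal to $1_Q\,R[\Pol XG]\,1_P$. So $\KK(\Pol XG;R)$ is the $K$-theory of the finitely generated projective modules over this ring.

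\begin{cor}\label{ring}
Let $\mathbb F_q$ be a finite field. For $G$ as in Theorem~\ref{intro_coeff}, the map
\[ K(\Pol XG)\longrightarrow\KK(\mathbb F_q[\Pol XG]) \]
is a rational equivalence. It is an equivalence if in addition $X=E^n$ with $n\ge1$ and $G$ contains all translations. In particular, it is an equivalence for the full isometry groups of $E^1$ and $E^2$, and for the translation group in every dimension.
\end{cor}

\begin{proof}
The unit $\Sph\to\KK(\mathbb F_q)$ is a rational equivalence by \cite{Qui}, which gives the first claim. For the translation group $T(n)$, the spectrum $K(\Pol{E^n}{T(n)})$ is rational \cite[Proposition 5.3]{Mal}. If $G\supseteq T(n)$, then $K(\Pol{E^n}G)\simeq K(\Pol{E^n}{T(n)})_{h(G/T(n))}$ is rational too, which gives the second claim. The groups in the last sentence are solvable.
\end{proof}

\end{document}
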